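\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Isomorphisms of holomorphic automorphism groups]{Abstract isomorphisms of holomorphic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

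\begin{document}

\begin{abstract}
We prove a holomorphic version of Filipkiewicz's theorem. Let $X$ be an $n$-dimensional Stein manifold with the density property which has a non-trivial $\C^*$-action and satisfies $H_n(X,\C)\neq0$. Examples are the complex semisimple Lie groups, the smooth affine quadrics $\sum z_i^2=1$ of dimension at least two and the Danielewski surfaces. We show that every homomorphism from a Polish group onto the group $\Aut(X)$ of holomorphic automorphisms is continuous. It follows that if $Y$ is a Stein manifold with the density property, then every isomorphism $\Aut(Y)\simeq\Aut(X)$ of abstract groups is induced by a holomorphic or antiholomorphic diffeomorphism $Y\to X$. The case $X=\C^n$ is not covered.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $X$, $Y$ and $Z$ denote connected second countable complex manifolds. The group $\Aut(X)$ of holomorphic automorphisms of $X$ is a Polish group in the compact-open topology. It is especially large when $X$ is a Stein manifold with the density property; the definitions are given in Section~\ref{prelim}. For smooth manifolds, \name{Filipkiewicz} showed that the group structure alone remembers the manifold together with the action on it (see \cite{Fi82}).

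\begin{theorem}\label{Fil}
Let $M$ and $N$ be connected smooth manifolds without boundary. Every isomorphism $\Diff(M)\to\Diff(N)$ of abstract groups is conjugation by a diffeomorphism $M\to N$.
\end{theorem}

Moreover, \name{Kallman} proved that groups of homeomorphisms and diffeomorphisms of manifolds carry only one Polish group topology \cite{Ka86}. Both proofs depend on transformations with small support. Holomorphic automorphisms of this kind do not exist, and the problem arises whether these results hold for Stein manifolds with the density property.

The known holomorphic results start from more than the abstract group. \name{Isaev} and \name{Kruzhilin} characterized $\C^n$ among $n$-dimensional manifolds by the \emph{topological} group $\Aut(\C^n)$ (see \cite{Is01,IK02}, and \cite{KS04} for $\C^k\times(\C^*)^l$). Many Stein manifolds are determined by the \emph{semigroup} of all holomorphic self-maps (see \cite{An11,AZ26}). In the algebraic category, the abstract group determines the affine space \cite{CRX23}, and the automorphisms of this group are known for the plane \cite{De06}. On the other hand, generic Danielewski surfaces have abstractly isomorphic groups of algebraic automorphisms, and the ind-group structure is needed to tell them apart (see \cite{LR17}).

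To our knowledge, the holomorphic analogues of the theorems of \name{Filipkiewicz} and \name{Kallman} were not known for any Stein manifold with the density property. In this paper we prove both for the following class.

\begin{definition}
A Stein manifold $X$ of dimension $n\ge2$ is called \emph{admissible} if it has the density property and one of the following holds:

(A) $X$ has a non-trivial holomorphic $\C^*$-action and $H_n(X,\C)\neq0$;

(B) $X=Z\times\C$, where $H_{n-1}(Z,\C)\neq0$.
\end{definition}

\begin{theorem}\label{main1}
Let $X$ be admissible and let $Y$ be a Stein manifold with the density property. For every isomorphism $\theta\colon\Aut(Y)\to\Aut(X)$ of abstract groups there is a unique holomorphic or antiholomorphic diffeomorphism $\varphi\colon Y\to X$ such that $\theta(h)=\varphi\circ h\circ\varphi^{-1}$ for all $h\in\Aut(Y)$.
\end{theorem}

The main difficulty is to show that $\theta$ is continuous. This holds in much greater generality. Denote by $\Fl(X)\subset\Aut(X)$ the subgroup generated by the flows of complete holomorphic vector fields.

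\begin{theorem}\label{main2}
Let $X$ be admissible and let $\Gamma$ be a Polish group. Every homomorphism $\Gamma\to\Aut(X)$ whose image contains $\Fl(X)$ is continuous. In particular, $\Aut(X)$ has a unique Polish group topology, and for any complex manifold $Y$ every isomorphism $\Aut(Y)\to\Aut(X)$ is a homeomorphism.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be one of the following manifolds:

(a) $G/H$, where $H\subset G$ are connected complex reductive groups and $G/H$ is neither a point nor a torus $(\C^*)^n$, e.g., $\SL_m(\C)$, $\GL_m(\C)$ or the quadric $z_0^2+\dots+z_m^2=1$ with $m\ge2$;

(b) a Danielewski surface $\{xy=p(z)\}\subset\C^3$, where $p$ is a polynomial of degree at least two with simple roots.

\noindent Then $X$ is admissible, and the outer automorphism group of the abstract group $\Aut(X)$ has order at most two. In case (a) the order is exactly two.
\end{corollary}

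In particular, Danielewski surfaces of different degrees have non-isomorphic groups of holomorphic automorphisms, in contrast to the algebraic case.

Our proof uses an infinite system of equations in $\Gamma$, an idea which goes back to \name{Dudley} \cite{Du61}. The equations are built from the word $gcg^{-1}eg$, where $c\in S^1\subset\C^*$ and $e$ is a modification of the $\C^*$-action by an invariant function. Let $\pi$ be the quotient map of the action. For suitable $e$, a bound for $\pi\circ gcg^{-1}eg$ on a domain gives a bound for $\pi\circ g$ on a slightly smaller domain. It also forces the fibres of $\pi\circ g$ to be almost invariant under $c$. The first property carries a single bound through the entire system. The second one is violated if the homomorphism is discontinuous.

\begin{remark}
We do not settle the case $X=\C^n$. The homological assumption prevents $\pi\circ g$ from degenerating to a map of small rank (see Proposition~\ref{essential}), and on $\C^n$ such degenerations do occur.
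\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Polish groups}
A topological group is \emph{Polish} if it is separable and completely metrizable. A continuous bijective homomorphism of Polish groups is a homeomorphism (see \cite[9.10 and 15.2]{Ke95}). For an arbitrary homomorphism $\theta\colon\Gamma\to G$ of Polish groups put
\[
S(\theta)=\{s\in G\mid \theta(\delta_\nu)\to s\text{ for some sequence }\delta_\nu\to1\text{ in }\Gamma\}.
\]
This is a subgroup of $G$ normalized by $\theta(\Gamma)$.

\begin{lemma}\label{graph}
If $S(\theta)$ is trivial, then $\theta$ is continuous.
\end{lemma}
\begin{proof}
The assumption means that the graph of $\theta$ is closed. Hence the graph is a Polish group, and its projection to $\Gamma$ is a homeomorphism.
\end{proof}

\subsection{The density property}
Let $\Ve(X)$ be the Lie algebra of holomorphic vector fields on $X$ with the compact-open topology. A field $\eta$ is \emph{complete} (resp.\ \emph{$\R$-complete}) if its flow $\eta_t$ exists for all $t\in\C$ (resp.\ $t\in\R$). Following \name{Varolin} \cite{Va01}, $X$ has the \emph{density property} if the complete fields generate a dense Lie subalgebra of $\Ve(X)$. Equivalently, finite sums of complete fields are dense (see \cite[Section 1]{FK22}).

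Assume that $X$ is Stein of positive dimension. An automorphism $g$ which acts trivially on $\Ve(X)$ is the identity, because $g_*(f\xi)=(f\circ g^{-1})g_*\xi$ for $f\in\cO(X)$. We denote by $J^k_p$ the space of $k$-jets of vector fields at $p\in X$.

\begin{lemma}\label{jets}
Let $X$ be a Stein manifold with the density property. Let $T\subset\Ve(X)$ be a non-zero complex subspace which is an ideal or is stable under $\Fl(X)$. Then $T\to J^k_p$ is surjective for all $p$ and $k$.
\end{lemma}
\begin{proof}
The closure $\overline T$ is stable under $\ad\eta$ for every complete $\eta$, so it is an ideal. By Cartan's Theorem B, Taylor expansion at $p$ maps $\Ve(X)$ injectively onto a dense subalgebra of the Lie algebra of formal vector fields. The latter has no proper non-zero closed ideals. Hence $\overline T\to J^k_p$ is surjective. As $J^k_p$ is finite-dimensional, so is $T\to J^k_p$.
\end{proof}

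In particular, two non-zero ideals of $\Ve(X)$ never commute, and the centre of $\Ve(X)$ is zero. We will also need the following theorem of \name{Grabowski}.

\begin{proposition}[\cite{Gr78}]\label{Grab}
Let $X$ and $Y$ be Stein manifolds. Every isomorphism $\Ve(Y)\to\Ve(X)$ of complex Lie algebras is induced by a biholomorphism $Y\to X$.
\end{proposition}

\subsection{$\C^*$-actions and their modifications}
Consider a non-trivial holomorphic $\C^*$-action on a Stein manifold $X$. Its kernel is finite, since $X$ contains no compact curves. So we always assume that the action is faithful, and regard $\C^*$ as a subgroup of $\Aut(X)$. Let $V\in\Ve(X)$ be the field with flow $V_t(x)=\exp(t)\cdot x$. The next facts are due to \name{Snow} and \name{Heinzner}.

\begin{proposition}[\cite{Sn82,He91}, see also \cite{HH99}]\label{KN}
(a) There is an invariant holomorphic surjection $X\to X\quot\C^*$ onto an irreducible Stein space such that each fibre contains exactly one closed orbit. All other orbits in the fibre have larger dimension.

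(b) Let $\rho$ be a smooth $S^1$-invariant strictly plurisubharmonic exhaustion function, let $\mu(x)=\frac{d}{dt}\big|_{t=0}\rho(\exp(t)\cdot x)$, $t\in\R$, and let $M=\mu^{-1}(0)$. Then the orbits through $M$ are closed, and $M/S^1\to X\quot\C^*$ is a homeomorphism.
\end{proposition}

Let $\pi\colon X\to\C^N$ be an invariant holomorphic map. For $f\in\cO(\C^N)$ we define the \emph{modification}
\[
e_f(x)=\exp\big(f(\pi(x))\big)\cdot x .
\]
It is the time-one map of the complete field $(f\circ\pi)V$. Hence $e_f\in\Fl(X)$ and $\pi\circ e_f=\pi$. Such maps are shears in the sense of \cite{Va99}. Modifications of unipotent groups are used in \cite{Kr17,Re22} to recover affine varieties from their ind-groups of automorphisms.

\section{Essential quotients}

\begin{definition}
Let $\dim X=n$. An invariant holomorphic map $\pi\colon X\to\C^N$ is called an \emph{essential quotient} if $Q=\pi(X)$ is an irreducible closed analytic set and there is a compact set $K\subset X$ with the following property. If $D\supset K$ is a domain, $g_\nu\in\Aut(X)$, and $\pi\circ g_\nu\to u$ locally uniformly on $D$, then $u$ has generic rank $n-1$.
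\end{definition}

Note that the rank of such a limit $u$ is always at most $n-1$. Taking $g_\nu=\id$, we see that $\dim Q=n-1$ for an essential quotient.

\begin{proposition}\label{essential}
An admissible manifold has a faithful $\C^*$-action with an essential quotient.
\end{proposition}
\begin{proof}
We use that every complex cohomology class of a Stein manifold is represented by a closed holomorphic form.

In case (B), let $\C^*$ act on the second factor. Embed $Z$ properly into $\C^N$ and let $\pi$ be the projection to $Z$. Let $K$ be the support of a smooth cycle $\sigma$ with non-zero class in $H_{n-1}(X,\C)$. For large $\nu$ the maps $u$ and $\pi\circ g_\nu$ from $K$ to $Z$ are homotopic. Since $\pi\circ g_\nu$ is a homotopy equivalence, $u_*[\sigma]\neq0$. Hence $u^*\beta\neq0$ for some holomorphic $(n-1)$-form $\beta$ on $Z$, and the claim follows.

In case (A), let $\pi$ be the quotient map followed by a proper injective holomorphic map $X\quot\C^*\to\C^N$ (see \cite{Na60}). Let $\rho$ be the $S^1$-average of $|z|^2$ for some proper embedding of $X$ into a Euclidean space. Then $\rho$ is real-analytic, and $\pi|_M$ is proper by Proposition~\ref{KN}. Choose $K=\{\rho\le R\}$ containing a cycle $\sigma$ with non-zero class in $H_n(X,\C)$. Assume that $u=\lim\pi\circ g_\nu$ has rank at most $n-2$. Consider the compact subanalytic sets
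\[
E=u(K)\quad\text{and}\quad C=M\cap\pi^{-1}(E).
\]

We claim that $C$ lies in a countable union of locally closed complex submanifolds of dimension less than $n$. If $\dim Q=n-1$, this holds for $\pi^{-1}(E)$, because $\pi$ has generic rank $n-1$ and $E$ lies in a countable union of complex submanifolds of dimension at most $n-2$. If $\dim Q<n-1$, then each fibre of $\pi$ contains more than one orbit. So all closed orbits are points, and $M$ lies in the fixed point set. This proves the claim.

By Baire's theorem, every holomorphic $n$-form on $X$ therefore vanishes on every real $n$-dimensional submanifold contained in $C$. The homology of $C$ is represented by subanalytic cycles, on which the periods are given by integration (see \cite{Ha75}). Thus $H_n(C,\C)\to H_n(X,\C)$ is zero. The pair $(X,C)$ can be triangulated \cite{Hi75}, so $C$ is a deformation retract of an open neighbourhood $W$. Hence $H_n(W,\C)\to H_n(X,\C)$ is zero as well.

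Since $\pi|_M$ is proper, there is a compact neighbourhood $U$ of $E$ such that $M\cap\pi^{-1}(U)\subset W$. Fix $\nu$ with $g_\nu(K)\subset\pi^{-1}(U)$ and let $R'=\max_{g_\nu(K)}\rho$. Denote by $A$ the real vector field generating the action of $\R_{>0}$, so that $\mu=A\rho$. We have $A\mu\ge0$, because $\rho$ is plurisubharmonic and $S^1$-invariant. The flow of $-\mu A$ preserves $\pi$, and along it
\[
\dot\rho=-\mu^2\quad\text{and}\quad\dot\mu=-\mu\,A\mu .
\]
So the compact set $L=\{\rho\le R'\}\cap\pi^{-1}(U)$ is forward invariant, $|\mu|$ does not increase, and $\mu^2\le R'/t$ on the image of $L$ at time $t$. As $\mu$ has no zeros on the compact set $L\setminus W$, the flow moves $L$ into $W$. Therefore $g_\nu(\sigma)$ is homologous to zero in $X$, a contradiction.
\end{proof}

\section{Invariant line fields}

In this section and the next one, $X$ is admissible, and we fix an action and an essential quotient $\pi$ as in Proposition~\ref{essential}. We also fix an element $c\in S^1$ of infinite order. Choose a complete $S^1$-invariant Riemannian metric on $X$ and let $D_r$ be the open $r$-neighbourhood of a fixed $S^1$-orbit. The sets $D_r$ are connected, relatively compact and $S^1$-invariant, and $\overline{D_r}\subset D_{r'}$ for $r<r'$. After scaling the metric we have $K\subset D_1$.

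A \emph{line field} is a holomorphic line subbundle $\mathcal L$ of the tangent bundle over a non-empty open subset of $X$. It is \emph{invariant} under $\xi\in\Ve(X)$ if $\ad\xi$ preserves the local sections of $\mathcal L$. The fields which leave $\mathcal L$ invariant form a Lie algebra.

\begin{definition}
A holomorphic map $u\colon D_r\to\C^N$ is called \emph{symmetric} if both $u$ and $(u,u\circ c)\colon D_r\to\C^{2N}$ have generic rank $n-1$.
\end{definition}

\begin{remark}\label{sym}
If $u$ is symmetric, then so is $u\circ c$. Moreover, the line field $\ker du$, defined on a dense open subset of $D_r$, is invariant under $V$. Indeed, the elements $t\in S^1$ for which $(u,u\circ t)$ has rank at most $n-1$ form a closed subgroup containing $c$. This subgroup is $S^1$.
\end{remark}

\begin{lemma}\label{twist}
Let $S\subset\Aut(X)$ be a non-trivial subgroup normalized by $\Fl(X)$. Then every neighbourhood of the identity contains an element $s\in S$ such that no line field is invariant under both $V$ and $s^*V$.
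\end{lemma}
\begin{proof}
Fix $a\in S$, $a\neq\id$. Let $T$ be the complex span of the fields $g_*(a_*\eta-\eta)$, where $\eta$ is complete and $g\in\Fl(X)$. By the density property $T\neq0$, so Lemma~\ref{jets} applies. The field $g_*(a_*\eta-\eta)$ is the derivative at $t=0$ of the family $ga\eta_ta^{-1}\eta_{-t}g^{-1}\in S$. Composing such families, we see that every $\xi\in T$ is the derivative of a holomorphic family $s_t\in S$, $t\in\C$, with $s_0=\id$. Then
\[
s_t^*V=V+t[\xi,V]+O(t^2).
\]

Choose a point $p$ and coordinates at $p$ in which $V=\partial/\partial z_1$. The $1$-jet of $(\ad V)^k\xi$ at $p$ is given by the Taylor coefficients of $\xi$ at the monomials $z_1^k$ and $z_1^kz_i$, $1\le i\le n$. For different odd $k$ these monomials are different. Hence we can choose $\xi\in T$ such that the $1$-jets of $(\ad V)^{2j+1}\xi$, $1\le j\le n^2+n$, form a basis of $J^1_p$. Let $s=s_t$ for a small $t\neq0$. Then the $1$-jets of
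\[
(\ad V)^{2j}(s^*V),\qquad 1\le j\le n^2+n,
\]
form a basis of $J^1_q$ for $q=p$, and thus for all $q$ outside a nowhere dense analytic set.

Assume that $\mathcal L$ is invariant under $V$ and $s^*V$, and take such a point $q$ in its domain. Every endomorphism of $T_qX$ is the linear part of a field which vanishes at $q$ and leaves $\mathcal L$ invariant. So every endomorphism preserves the line $\mathcal L_q$. This is impossible since $n\ge2$.
\end{proof}

\section{A word map on $\Aut(X)$}

For $f\in\cO(\C^N)$, $g\in\Aut(X)$ and $r>1$ we put
\[
\Phi_f(g)=e_f^{-1}c^{-1}\,g\,c\,g^{-1}e_f\,g\qquad\text{and}\qquad \|g\|_r=\sup_{D_r}|\pi\circ g|,
\]
where $|\cdot|$ is the Euclidean norm. Write $u=\pi\circ g$, $F=\pi\circ\Phi_f(g)$ and $w=g^{-1}e_fg$. Since $c$ and $e_f$ preserve $\pi$, we have
\begin{equation}\label{basic}
u\circ w=u\qquad\text{and}\qquad u\circ c\circ w=F .
\end{equation}
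Moreover,
\begin{equation}\label{fixed}
\exp f(u(x))=1\quad\Longrightarrow\quad w(x)=x\ \text{ and }\ F(x)=u(c\cdot x).
\end{equation}
In what follows, a hyperplane is a complex affine hyperplane in $\C^N$. We say that it \emph{cuts} a set if it meets the set without containing it.

\begin{lemma}\label{hurwitz}
Let $H_1,H_2,\dots$ be a dense sequence in an open set $\mathcal U$ of hyperplanes. Let $u_\nu\to u$ and $F_\nu\to F$ in $\cO(D_r,\C^N)$, and assume that $F_\nu=u_\nu\circ c$ on $u_\nu^{-1}(H_1\cup\dots\cup H_\nu)$. If some $H\in\mathcal U$ cuts $u(D_r)$, then $F=u\circ c$.
\end{lemma}
\begin{proof}
Write $H=\{\ell=\ell(u(p))\}$, where $\ell$ is linear and $p\in D_r$. Then $\ell\circ u$ is not constant. For $q$ near $p$ the hyperplane $\{\ell=\ell(u(q))\}$ belongs to $\mathcal U$, so it is the limit of a sequence $H_{i(\nu)}$ with $i(\nu)\le\nu$. By Hurwitz's theorem there are points $q_\nu\to q$ with $u_\nu(q_\nu)\in H_{i(\nu)}$ for large $\nu$. Hence $F(q)=u(c\cdot q)$, and the identity theorem applies.
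\end{proof}

The next proof uses normal families in the same way as the construction of unavoidable sets by \name{Rosay} and \name{Rudin} \cite{RR88}.

\begin{lemma}\label{proper}
Let $1<r<r'$. There is $f_0\in\cO(\C^N)$ with $f_0|_Q\not\equiv0$ such that for all $f\in f_0\,\cO(\C^N)$, all $g\in\Aut(X)$ and all integers $m\ge1$
\[
\|\Phi_f(g)\|_{r'}\le m\quad\Longrightarrow\quad\|g\|_r\le m+1 .
\]
\end{lemma}
\begin{proof}
Choose numbers $r<r_2<r_3<\dots<r'$. For $k\ge2$ consider the pairs $(u,F)$, where $u=\pi\circ g$ for some $g\in\Aut(X)$, $F\in\cO(D_{r'},\C^N)$, and
\begin{equation}\label{pairs}
\sup_{D_{r_k}}|u|>k,\qquad\sup_{D_{r_{k+1}}}|u|\le k+1,\qquad\sup_{D_{r'}}|F|\le k-1 .
\end{equation}
Let $\mathcal U_k$ be the open set of hyperplanes which do not meet the ball $\{|\zeta|\le k-1\}$. Choose a dense sequence $H_1,H_2,\dots$ in $\mathcal U_k$ whose members do not contain $Q$. We claim that for some $\nu$ no pair as in \eqref{pairs} satisfies $F=u\circ c$ on $D_{r'}\cap u^{-1}(H_1\cup\dots\cup H_\nu)$.

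Otherwise there is such a pair $(u_\nu,F_\nu)$ for every $\nu$. By Montel's theorem a subsequence converges on $D_{r_{k+1}}$ to a pair $(u,F)$, and $|u(p)|\ge k$ for some $p\in\overline{D_{r_k}}$. Since $\pi$ is essential, $u$ is not constant. Hence a general member of $\mathcal U_k$ through $u(p)$ cuts the image of $u$. Lemma~\ref{hurwitz} gives $F(c^{-1}\cdot p)=u(p)$, which contradicts $|F|\le k-1$. This proves the claim. We denote the resulting union $H_1\cup\dots\cup H_\nu$ by $\Sigma_k$.

The family $(\Sigma_k)_{k\ge2}$ is locally finite, so its union is the zero set of an entire function $f_0$. As $Q$ is irreducible, $f_0|_Q\not\equiv0$. Now let $f$ be a multiple of $f_0$, and assume that $\|\Phi_f(g)\|_{r'}\le m$ and $\|g\|_r>m+1$. The inequality $\|g\|_{r_k}>k$ holds for $k=m+1$. It fails for large $k$, because $\|g\|_{r'}$ is finite. Take the largest $k$ for which it holds. Then $u=\pi\circ g$ and $F=\pi\circ\Phi_f(g)$ satisfy \eqref{pairs}. By \eqref{fixed} we have $F=u\circ c$ on $u^{-1}(\Sigma_k)$, a contradiction.
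\end{proof}

\begin{lemma}\label{constraint}
Let $1<r<r'$ and let $m\ge1$ be an integer. There is a sequence $(f_\nu)_{\nu\ge1}$ of multiples of the function $f_0$ from Lemma~\ref{proper} with the following property. Suppose that $g_\nu\in\Aut(X)$ and $\|\Phi_{f_\nu}(g_\nu)\|_{r'}\le m$ for all $\nu$ in an infinite set. Then, along an infinite subset,
\[
\pi\circ g_\nu\to u\qquad\text{and}\qquad\pi\circ\Phi_{f_\nu}(g_\nu)\to u\circ c
\]
locally uniformly on $D_r$, where $u$ is symmetric.
\end{lemma}
\begin{proof}
First we construct $f_\nu$. Let $\mathcal K$ be the closure of $\{\pi\circ g\mid\|g\|_r\le m+1\}$ in $\cO(D_r,\C^N)$. It is compact, and its elements are maps to $Q$ of generic rank $n-1$. Let $U_1,U_2,\dots$ be a basis of non-empty connected open subsets of $D_r$, and fix $\nu$. For $u\in\mathcal K$ and $i\le\nu$ some hyperplane cuts $u(U_i)$. By Hurwitz's theorem it also cuts $u'(U_i)$ for all $u'$ near $u$. By compactness, finitely many hyperplanes serve for all $u\in\mathcal K$ and $i\le\nu$, and none of them contains $Q$. Let $\psi$ be the product of $f_0$ and their equations.

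We have $\dim(Q\cap\{\psi=0\})\le n-2$. So for $u\in\mathcal K$ and $i\le\nu$ the function $\psi\circ u$ has a zero in $U_i$, but does not vanish identically. Hence $\psi(u(U_i))$ contains a disc $\{|\zeta|<\delta\}$. By Rouch\'e's theorem and compactness, $\delta>0$ can be chosen independently of $u$ and $i\le\nu$. Put $f_\nu=4\psi/\delta$. Then
\begin{equation}\label{values}
\exp(f_\nu\circ u)\ \text{ takes both values $1$ and $-1$ on $U_i$, for all $u\in\mathcal K$ and $i\le\nu$.}
\end{equation}

Now let $g_\nu$ be given, and define $u_\nu$, $F_\nu$, $w_\nu$ as in \eqref{basic}. By Lemma~\ref{proper} we have $u_\nu\in\mathcal K$. Passing to a subsequence, we get $u_\nu\to u\in\mathcal K$ and $F_\nu\to F$ on $D_r$. By \eqref{fixed} and \eqref{values}, every $U_i$ with $i\le\nu$ contains a fixed point of $w_\nu$, and $F_\nu=u_\nu\circ c$ at this point. Therefore $F=u\circ c$.

Assume that $u$ is not symmetric. Then $(u,u\circ c)$ is an immersion at some point. Put $P_\nu=(u_\nu,u_\nu\circ c)$. There are a coordinate unit ball $B\Subset D_r$ around this point and $\kappa>0$ such that for large $\nu$
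\[
|P_\nu(x)-P_\nu(y)|\ge\kappa|x-y|\qquad\text{for all }x,y\in B .
\]
By \eqref{basic}, $P_\nu\circ w_\nu-P_\nu=(0,F_\nu-u_\nu\circ c)$, and this tends to zero uniformly on $B$. So there are $\varepsilon_\nu\to0$ such that $|w_\nu(x)-x|\le\varepsilon_\nu$ whenever both $x$ and $w_\nu(x)$ lie in $B$. For large $\nu$ the set $\{x\in\frac12B\mid w_\nu(x)\in B\}$ is thus open and closed in $\frac12B$. It contains a fixed point of $w_\nu$, and hence equals $\frac12B$. We conclude that $w_\nu\to\id$ uniformly on $\frac12B$.

Fix a large $\nu$ and drop it from the notation. By the Cauchy estimates,
\begin{equation}\label{near}
w(\tfrac18B)\subset\tfrac14B\qquad\text{and}\qquad\|dw-I\|\le\tfrac12\ \text{ on }\tfrac14B .
\end{equation}
By \eqref{values} there is $x\in\frac18B$ with $\exp f(\pi(g(x)))=-1$. Then $y=w(x)$ satisfies $w(y)=x$, and \eqref{near} gives
\[
2|x-y|=|(w(y)-y)-(w(x)-x)|\le\tfrac12|x-y| .
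\]
Hence $w(x)=x$, i.e., the point $z=g(x)$ is fixed by $-1\in\C^*$. Let $\iota$ be the differential of this involution at $z$. Since the action is faithful and $X$ is connected, $\iota\neq I$. Moreover, $\iota$ fixes $V(z)$. So $-1$ is an eigenvalue of $\iota$ on $T_zX/\C V(z)$. The differential
\[
d_ze_f=\iota+V(z)\otimes d_z(f\circ\pi)
\]
induces the same map on this quotient. As $d_xw$ is conjugate to $d_ze_f$, it has the eigenvalue $-1$. This contradicts \eqref{near}.
\end{proof}

\begin{proposition}\label{step}
Let $S\subset\Aut(X)$ be a non-trivial subgroup normalized by $\Fl(X)$, let $1<r<r'$, and let $m\ge1$ be an integer. There are $f,f'\in\cO(\C^N)$ and an open set $O\subset\Aut(X)$ meeting $S$ such that, for all $g\in\Aut(X)$ and $h\in O$, the automorphism $\tilde g=\Phi_f(\Phi_{f'}(g)\,h)$ has the following properties.

(a) If $\|\tilde g\|_{r'}\le k$ for an integer $k\ge1$, then $\|g\|_r\le k+2$.

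(b) $\|\tilde g\|_{r'}>m$.
\end{proposition}
\begin{proof}
Choose $r<a<b<r'$. The automorphisms $h$ with $h^{-1}(\overline{D_a})\subset D_b$ form an open neighbourhood $O_0$ of the identity. Take $s\in S\cap O_0$ as in Lemma~\ref{twist}, and a decreasing basis of open neighbourhoods $O_\nu\subset O_0$ of $s$. Let $(f_\nu)$ and $(f'_\nu)$ be given by Lemma~\ref{constraint} for the triples $(b,r',m)$ and $(r,a,m+1)$ respectively. For $h\in O_0$, Lemma~\ref{proper} yields
\begin{equation}\label{chain}
\begin{split}
\|\Phi_{f_\nu}(\Phi_{f'_\nu}(g)h)\|_{r'}\le k\ &\Longrightarrow\ \|\Phi_{f'_\nu}(g)h\|_b\le k+1\\
&\Longrightarrow\ \|\Phi_{f'_\nu}(g)\|_a\le k+1\ \Longrightarrow\ \|g\|_r\le k+2 .
\end{split}
\end{equation}
So $(f_\nu,f'_\nu,O_\nu)$ satisfies (a) for every $\nu$.

Assume that (b) fails for every $\nu$, say for $g_\nu$ and $h_\nu\in O_\nu$. Then $h_\nu\to s$. By \eqref{chain} with $k=m$ we can apply Lemma~\ref{constraint} twice. Along a subsequence we get
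\[
\pi\circ\Phi_{f'_\nu}(g_\nu)\circ h_\nu\to u\ \text{ on }D_b\qquad\text{and}\qquad\pi\circ\Phi_{f'_\nu}(g_\nu)\to v\ \text{ on }D_r,
\]
where $u$ and $v$ are symmetric. Hence $u=v\circ s$ on $s^{-1}(D_r)\subset D_b$. By Remark~\ref{sym}, on a dense open subset of $s^{-1}(D_r)$ the line field $\ker du$ is invariant under both $V$ and $s^*V$. This contradicts the choice of $s$.
\end{proof}

\section{Isomorphisms}

We first treat isomorphisms of topological groups by passing to the Lie algebras.

\begin{proposition}\label{top}
Let $X$ and $Y$ be Stein manifolds of positive dimension with the density property. Every isomorphism $\theta\colon\Aut(Y)\to\Aut(X)$ of topological groups is conjugation by a unique holomorphic or antiholomorphic diffeomorphism $Y\to X$.
\end{proposition}
\begin{proof}
A continuous one-parameter group of automorphisms is the flow of an $\R$-complete holomorphic field (see \cite{BM45}). So for each $\R$-complete $\eta\in\Ve(Y)$ there is $\eta'\in\Ve(X)$ with $\theta(\eta_t)=\eta'_t$ for $t\in\R$. Consider finite sums $\xi=\sum\eta^i$ of $\R$-complete fields and the corresponding sums $\xi'=\sum(\eta^i)'$. Let $B\subset X$ be a coordinate unit ball such that the closure of $3B$ lies in the chart. We claim that there are a compact set $L\subset Y$ and $\delta>0$ such that, in a fixed metric on $Y$,
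\begin{equation}\label{cont}
\sup_L|\xi|<\delta\quad\Longrightarrow\quad\sup_B|\xi'|\le1 .
\end{equation}

Let $O$ be a neighbourhood of the identity in $\Aut(X)$ whose elements satisfy $|g-\id|\le\frac12$ and $\|dg-I\|\le\frac12$ on $2B$. There are a compact set $L_0\subset Y$ and $\varepsilon>0$ such that $\theta^{-1}(O)$ contains all automorphisms which move each point of $L_0$ by less than $\varepsilon$. Let $L$ be a compact neighbourhood of $L_0$. Choose $\delta$ so small that, if $\sup_L|\xi|<\delta$, the flow of $\xi$ exists on $L_0$ up to time $1$ and moves points by less than $\varepsilon/2$. Let $\gamma_t$ be the composition of the flows $\eta^i_t$. By the convergence of Euler's method (see \cite[Section 4.8]{Fo17}), for large $m$ and all $0\le j\le m$ the power $\gamma_{1/m}^j$ is $\varepsilon/2$-close to $\xi_{j/m}$ on $L_0$. Thus $g=\theta(\gamma_{1/m})$ satisfies $g^j\in O$ for $0\le j\le m$. We now use a classical argument of \name{H.~Cartan}. For $x\in B$, each term of the sum
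\[
g^m(x)-x=\sum_{j=0}^{m-1}\big(g^j(g(x))-g^j(x)\big)
\]
differs from $g(x)-x$ by at most $\frac12|g(x)-x|$. Hence $m|g(x)-x|\le1$. Letting $m\to\infty$ we obtain \eqref{cont}.

By \eqref{cont} and scaling, the map $\xi\mapsto\xi'$ is well defined, $\R$-linear and continuous. By the density property it extends continuously to $\Delta\colon\Ve(Y)\to\Ve(X)$. The same construction for $\theta^{-1}$ gives the inverse of $\Delta$. We have
\begin{equation}\label{equiv}
\Delta(h_*\xi)=\theta(h)_*\Delta(\xi)\qquad\text{for }h\in\Aut(Y),\ \xi\in\Ve(Y),
\end{equation}
since this holds for $\R$-complete $\xi$. Differentiating \eqref{equiv} along flows and using density again, we see that $\Delta$ preserves brackets.

The operator $J=\Delta\circ i\circ\Delta^{-1}$ satisfies $J^2=-1$ and $J[\xi,\eta]=[J\xi,\eta]=[\xi,J\eta]$. Hence $J(i\xi)-iJ\xi$ is central, and so $J$ is complex linear. Its two eigenspaces are commuting ideals. By Lemma~\ref{jets} one of them is zero, i.e., $\Delta$ is complex linear or antilinear. In the second case we replace $Y$ by the conjugate manifold. By Proposition~\ref{Grab}, $\Delta=\varphi_*$ for a biholomorphism $\varphi\colon Y\to X$. By \eqref{equiv}, the automorphisms $\theta(h)$ and $\varphi\circ h\circ\varphi^{-1}$ act in the same way on $\Ve(X)$, so they are equal. Finally, any $\varphi$ which induces $\theta$ also induces $\Delta$, and this determines $\varphi$.
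\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that $\theta\colon\Gamma\to\Aut(X)$ is discontinuous and $\theta(\Gamma)\supset\Fl(X)$. By Lemma~\ref{graph}, $S=S(\theta)$ is a non-trivial subgroup normalized by $\Fl(X)$. For $k\ge1$ put $r_k=1+1/k$, and let $f_k$, $f'_k$, $O_k$ be given by Proposition~\ref{step} for $r=r_{k+1}$, $r'=r_k$ and $m=3k$. Choose preimages $\hat c,\hat e_f\in\Gamma$ of $c$ and $e_f$, and define
\[
\hat\Phi_f(\gamma)=\hat e_f^{-1}\hat c^{-1}\,\gamma\,\hat c\,\gamma^{-1}\hat e_f\,\gamma .
\]
The map $\hat\Phi_f\colon\Gamma\to\Gamma$ is continuous, fixes $1$, and satisfies $\theta\circ\hat\Phi_f=\Phi_f\circ\theta$.

We choose elements $\delta_k\in\theta^{-1}(O_k)$ by induction. Write
\[
\Psi_k(\gamma)=\hat\Phi_{f_k}\big(\hat\Phi_{f'_k}(\gamma)\,\delta_k\big),\qquad\gamma_{j,k}=\Psi_j\circ\dots\circ\Psi_k(1)\ \text{ for }j\le k,\qquad\gamma_{k,k-1}=1 .
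\]
Suppose that $\delta_1,\dots,\delta_{k-1}$ are fixed. If $\delta_k\to1$, then $\Psi_k(1)\to1$, and so $\gamma_{j,k}\to\gamma_{j,k-1}$ for all $j\le k$. Since $O_k$ is open and meets $S$, the set $\theta^{-1}(O_k)$ contains elements arbitrarily close to $1$. Hence we can choose $\delta_k\in\theta^{-1}(O_k)$ such that
\[
d(\gamma_{j,k},\gamma_{j,k-1})<2^{-k}\qquad\text{for all }j\le k,
\]
where $d$ is a complete metric defining the topology of $\Gamma$. The limits $\gamma_j=\lim_k\gamma_{j,k}$ exist and satisfy $\gamma_j=\Psi_j(\gamma_{j+1})$. Thus the automorphisms $g_k=\theta(\gamma_k)$ solve the system
\[
g_k=\Phi_{f_k}\big(\Phi_{f'_k}(g_{k+1})\,\theta(\delta_k)\big),\qquad k\ge1 .
\]
Let $l\ge1$ be an integer with $\|g_1\|_{r_1}\le l$. Proposition~\ref{step}(a) gives $\|g_k\|_{r_k}\le l+2(k-1)$ for all $k$, whereas $\|g_k\|_{r_k}>3k$ by Proposition~\ref{step}(b). This is a contradiction for large $k$, and so $\theta$ is continuous. The remaining statements follow because a continuous bijective homomorphism of Polish groups is a homeomorphism.
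\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem~\ref{main2}, $\theta$ is an isomorphism of topological groups. Now apply Proposition~\ref{top}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The density property is proved in \cite{KK17} for (a) and in \cite{KK08} for (b). In case (a), choose maximal compact subgroups $H_0\subset G_0$ of $H$ and $G$. Then $X$ retracts onto $G_0/H_0$ by \cite{Mo55}, and this is a closed orientable manifold of real dimension $n=\dim_\C X$. Hence $H_n(X,\C)\neq0$. Since $G$ is generated by its one-dimensional tori, one of them acts non-trivially. In case (b), we have the action $(x,y,z)\mapsto(tx,t^{-1}y,z)$, and $\dim H_2(X,\C)=\deg p-1$. So $X$ satisfies (A) in both cases.

By Theorem~\ref{main1}, the automorphism group of $\Aut(X)$ is the group of all holomorphic and antiholomorphic diffeomorphisms of $X$. It contains $\Aut(X)$ with index at most two. In case (a), the conjugation of $G$ with respect to $G_0$ preserves $H$ and induces an antiholomorphic involution of $X$. The claim follows.
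\end{proof}

\end{document}
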